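\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Db}{\bar\Delta}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Free and cofree Hopf algebras]{Uniform block permutations and the structure of free and cofree Hopf algebras}
\author{Claude}
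\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}[c]{380pt}
\small
{\sc Abstract.}
Aguiar and Orellana proved that the Hopf algebra of uniform block permutations is self-dual, free, and cofree. For every free and cofree Hopf algebra in characteristic zero, we determine how many free generators can be chosen primitive and we find the Jordan form of the antipode. We also characterize the Hilbert series of these Hopf algebras, correcting a criterion of Foissy. The results rest on a hard Lefschetz theorem for matroids, which also proves the conjecture of Gao, Ruan, and Xie that inverse $Z$-polynomials are unimodal.
\end{minipage}\vspace{20pt}\\
\begin{minipage}[c]{380pt}
\small
{\sc R\'esum\'e.}
Pour toute alg\`ebre de Hopf libre et colibre en caract\'eristique nulle, notamment celle d'Aguiar et Orellana, nous d\'eterminons le nombre maximal de g\'en\'erateurs primitifs et la forme de Jordan de l'antipode. Nous caract\'erisons aussi les s\'eries de Hilbert de ces alg\`ebres, en corrigeant un crit\`ere de Foissy. L'outil principal est un th\'eor\`eme de Lefschetz difficile pour les matro\"\i des, qui entra\^\i ne une conjecture d'unimodalit\'e de Gao, Ruan et Xie.
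\end{minipage}
\end{center}

\section{Free and cofree Hopf algebras}

\subsection{Primitive generators}

Let $\field$ be a field of characteristic $0$. All Hopf algebras are over $\field$, graded and connected, with finite-dimensional components. We write $H_+$ for the augmentation ideal of $H$ and $\Db$ for the reduced coproduct on $H_+$, so that $\Prim(H)=\ker\Db$. We say that $H$ is \emph{free} if it is a tensor algebra and \emph{cofree} if it is a tensor coalgebra, in both cases on a graded space. Let
\[V(H):=\Prim(H)\big/\big(\Prim(H)\cap H_+^2\big)\,.\]
If $H$ is free, $\dim V(H)_n$ is the largest number of primitive elements of degree $n$ in a set of homogeneous free generators. If $H$ is self-dual, it is the rank of the pairing on $\Prim(H)_n$.

For example, a \emph{uniform block permutation} of $[n]$ is a size-preserving bijection between the blocks of two set partitions of $[n]$. Aguiar and Orellana~\cite{ao} constructed a Hopf algebra $\calP$ with these as a basis and showed that it is self-dual, free, and cofree. Its Hilbert series is $1+x+3x^2+16x^3+131x^4+\cdots$. The Hopf algebras of permutations, of planar binary trees, and of parking functions are also free and cofree.

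Foissy~\cite{f1} showed that all free and cofree Hopf algebras are self-dual and are determined by their Hilbert series. We need the following result of his, for which we include a short proof.

\begin{prop}[{\cite[Section 1.3]{f1}}]\label{P:unique}
Let $H$ and $H'$ be free and cofree. If $V(H)\cong V(H')$ as graded spaces, then $H\cong H'$ as graded Hopf algebras.
\end{prop}
\begin{proof}
Suppose $\varphi$ is an isomorphism between the Hopf subalgebras generated in degrees less than $n$. Write $H_n=(H_+^2)_n\oplus V_n\oplus U_n$, where $V_n\subseteq\Prim(H)$ maps bijectively to $V(H)_n$. Choose $V_n'\subseteq H_n'$ similarly. By cofreeness, $\Db(H_n)$ is the kernel $Z_n$ of $\Db\otimes\id-\id\otimes\Db$ on $(H_+\otimes H_+)_n$. Hence $\Db$ induces a bijection $U_n\to Z_n/\Db\big((H_+^2)_n\big)$, and $\varphi\otimes\varphi$ identifies this quotient with its analogue for $H'$.

Extend $\varphi$ by a bijection $V_n\to V_n'$ and by a linear map $U_n\to H_n'$ such that $\Db\varphi=(\varphi\otimes\varphi)\Db$. Then $V_n\oplus U_n$ maps bijectively to a complement of the decomposable elements in $H_n'$. By freeness, this extends $\varphi$ to an isomorphism between the Hopf subalgebras generated in degrees at most $n$.
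\end{proof}

\subsection{A decomposable primitive element}\label{S:counter}

It remains to relate $V(H)$ to the Hilbert series. Section~2 of~\cite{f1} asserts that
\begin{equation}\label{E:foissy}
1-\sum_{n\geq1}\dim V(H)_n\,x^n=\prod_{n\geq1}(1-x^n)^{\dim\Prim(H)_n}\,,
\end{equation}
and deduces a characterization of the Hilbert series of free and cofree Hopf algebras. The Lie algebra $\Prim(H)$ is free (see~\cite{f2} for a proof independent of~\cite{f1}), so~\eqref{E:foissy} says that every primitive element in $H_+^2$ is a sum of commutators of primitive elements. This is not true in general.

Let $H$ be free and cofree and suppose that $H_1$ has a basis $x_1,x_2,x_3,x_4$. By cofreeness there are elements $y_{ij}=-y_{ji}$ of $H_2$ with $\Db(y_{ij})=x_i\otimes x_j-x_j\otimes x_i$. Since $\Db(H_1^2)$ consists of symmetric tensors, the $x_i$ and the $y_{ij}$ with $i<j$ belong to a set of free generators. Therefore
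\[\omega:=\sum_{\sigma\in S_4}\sgn(\sigma)\,\big[[x_{\sigma1},x_{\sigma2}],y_{\sigma3\,\sigma4}\big]\]
is not a polynomial in the $x_i$. By the Jacobi identity,
\[\Db(\omega)=2\sum_{\sigma\in S_4}\sgn(\sigma)\Big([[x_{\sigma1},x_{\sigma2}],x_{\sigma3}]\otimes x_{\sigma4}+x_{\sigma3}\otimes[[x_{\sigma1},x_{\sigma2}],x_{\sigma4}]\Big)=0\,.\]
The Lie polynomials of degree $4$ in the $x_i$ span a space of dimension $60$, so $\dim\Prim(H)_4\geq61$. The criterion of~\cite{f1} predicts such a Hopf algebra with $V(H)=H_1$ and $\dim\Prim(H)_4=60$. Thus the criterion fails.

\subsection{The structure theorem}\label{S:main}

The correct relation involves a second variable. Given $p(x,z)=\sum_{n\geq1}p_n(z)x^n$ with $p_n\in\Z[z,z^{-1}]$, define integers $g_{n,w}$ by
\begin{equation}\label{E:product}
1-z\,p(x,z)=\prod_{n\geq1}\prod_{w\in\Z}(1-x^nz^{w+1})^{g_{n,w}}\,.
\end{equation}
We say that $p$ is \emph{admissible} if
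\[p_n(z)\in\Z[z^{-1}]\text{ \ and \ }g_{n,w}=g_{n,-w}\text{ \ for all $n$ and $w$.}\]
The difference $\sum_wg_{n,w}z^w-p_n(z)$ depends only on $p_1,\ldots,p_{n-1}$. Once these are known, admissibility prescribes every coefficient of $p_n$ except the constant term, which is arbitrary. Thus an admissible series is determined by the constant terms of the $p_n$, and also by the integers $p_n(1)$; either sequence may be chosen freely.

Given $h(x)\in1+x\Z[[x]]$, let $p$ be the unique admissible series such that
\[h(x)=\frac1{1-p(x,1)}\,.\]
Let $v_n$ be the constant term of $p_n(z)$, and define integers $a^+_{n,w}$ and $a^-_{n,w}$ by
\[\sum_{n,w}a^\pm_{n,w}x^nz^w=\frac12\Big(\prod_{n,w}(1-x^nz^w)^{-g_{n,w}}\pm\prod_{n,w}(1+x^nz^w)^{-g_{n,w}}\Big)\,.\]
For instance, the Hilbert series of $\calP$ gives
\[p_1=1,\qquad p_2=2,\qquad p_3=9+2z^{-1},\qquad p_4=86+10z^{-1}+2z^{-2}\,.\]

\begin{theorem}\label{T:main}
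The series $h(x)$ is the Hilbert series of a free and cofree Hopf algebra if and only if $v_n\geq0$ for all $n$. If $H$ is such a Hopf algebra, then:
\begin{enumerate}
\item $\dim V(H)_n=v_n$ for all $n\geq1$;
\item the antipode of $H$ has no eigenvalues other than $\pm1$, and for each $w\geq0$ the number of its Jordan blocks on $H_n$ of size $w+1$ and eigenvalue $\pm1$ is $a^\pm_{n,w}-a^\pm_{n,w+2}$.
\end{enumerate}
\end{theorem}

Earlier work on the antipode $S$ of a graded connected Hopf algebra gives its characteristic polynomial (Aguiar and Lauve~\cite{al}) and upper bounds for the order of nilpotency of $S^2-\id$ (\cite{al} and Grinberg~\cite{gr}). We prove Theorem~\ref{T:main} in Section~\ref{S:hopf}, using a result on matroids to which we turn first.

\begin{rem}
The hypothesis on $\field$ cannot be dropped. The series $1/(1-x)$ has $(v_n)=(1,0,0,\ldots)$. The only free Hopf algebra with this series is $\field[t]$, which is not cofree in positive characteristic (compare~\cite{f1}). We do not obtain a formula in that case.
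\end{rem}

\section{Tilting modules over the lattice of flats}

In this section all spaces are real and finite-dimensional. A \emph{weighted space} is a $\Z$-graded space $U=\bigoplus_wU_w$, whose grading we call the \emph{weight}. An operator $N$ of weight $-2$ is \emph{Lefschetz} if $N^w:U_w\to U_{-w}$ is bijective for all $w\geq0$.

\subsection{Minimal tilting modules}

Let $L$ be the lattice of flats of a finite matroid, with minimum $\hat0$. The objects below are a graded variant of the quiver representations of Khoroshkin and Varchenko~\cite{kv}. Their use here was suggested by the relation between bialgebras and perverse sheaves found by Kapranov and Schechtman~\cite{ks}.

Consider weighted spaces $M_F$ for $F\in L$, with maps $M_F\to M_G$ and $M_G\to M_F$ of weight $-1$ whenever $G$ covers $F$. For a flat $G$, let $M_G^i$ be the direct sum of the $M_F$ with $F\leq G$ and $\rk F=\rk G-i$. Thus $M_G^0=M_G$. The given maps between flats below $G$ add up to operators
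\[\partial:M_G^{i+1}\to M_G^i\text{ \ and \ }d:M_G^i\to M_G^{i+1}\]
on $M_G^\bullet:=\bigoplus_{i\geq0}M_G^i$. Let $N_G$ be the operator $\partial d$ on $M_G^0$, and let $N:=\bigoplus_FN_F$. We say that $M$ is an \emph{$L$-module} if
\begin{equation}\label{E:module}
\partial^2=0,\qquad d^2=0,\qquad\partial d+d\partial=N\qquad\text{on $M_G^\bullet$, for every $G$.}
\end{equation}
In particular, $N$ commutes with $d$ and $\partial$. A morphism is a family of weight-preserving maps $M_F\to M_F'$ that commutes with $d$ and $\partial$.

An $L$-module is \emph{tilting} if for every $G$ the complexes $(M_G^\bullet,d)$ and $(M_G^\bullet,\partial)$ are exact at $M_G^i$ for all $i\geq1$. It is \emph{normalized} if $M_{\hat0}=\R$, in weight $0$. Let $P_G(M):=\ker(d:M_G\to M_G^1)$. We say that $M$ is \emph{minimal} if $P_G(M)\subseteq\partial M_G^1$ for all $G\neq\hat0$.

\begin{theorem}\label{T:lefschetz}
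There exists a normalized minimal tilting $L$-module. For any such module $T$, the operator $N$ is Lefschetz on every $T_G$, and $P_G(T)$ lies in strictly negative weights for $G\neq\hat0$.
\end{theorem}

We first show that it suffices to study any one normalized tilting module.

\begin{lemma}\label{L:summand}
Let $M$ be a normalized tilting module. Then $M$ has a normalized minimal direct summand, and every normalized minimal tilting module is isomorphic to a direct summand of $M$.
\end{lemma}
\begin{proof}
A morphism $f:M'\to M''$ of tilting modules that is defined on a lower order ideal of $L$ extends to $L$. Indeed, let $G$ be minimal outside the ideal. For $a\in(M')_G^1$ set $f(\partial a):=\partial f(a)$. This is well defined because $\partial a=0$ implies $a\in\im\partial$. It commutes with $d$ because $d\partial a=Na-\partial da$. For $x$ in a homogeneous basis of a complement of $\im\partial$ in $M'_G$, the element $f(dx)$ is killed by $d$, so we may choose $f(x)$ of the same weight as $x$ with $df(x)=f(dx)$.

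Let $T$ be a normalized summand of $M$ of least dimension; it is tilting. Suppose $G\neq\hat0$ and that $x\in P_G(T)$ is homogeneous and not in $\partial T_G^1$. Take the identity on the flats $F<G$, and on $T_G$ a graded projection with kernel $\R x$ that fixes $\partial T_G^1$. This extends to a non-invertible endomorphism of $T$ which is the identity on $T_{\hat0}$. Fitting's lemma then gives a smaller normalized summand. Hence $T$ is minimal.

Now let $T$ be any normalized minimal tilting module. Extend the identity of $\R$ to morphisms $T\to M\to T$, with composite $f$. Suppose that $G\neq\hat0$ and $f$ is bijective at all $F<G$. Then $f$ is bijective on $\partial T_G^1$. If $x\in T_G$ and $f(x)=0$, then $dx=0$, so $x\in\partial T_G^1$ and $x=0$. By induction, $f$ is an automorphism.
\end{proof}

\subsection{The module of signed independent sets}

Consider the exterior algebra with two generators $e^+$ and $e^-$, of weights $1$ and $-1$, for each element $e$ of the matroid. Let $C$ be the span of the monomials $e_1^\pm\wedge\cdots\wedge e_r^\pm$ in which $e_1,\ldots,e_r$ are distinct and independent, with arbitrary signs. The other monomials span an ideal, and we set them equal to $0$. Let $C_F$ be the span of the monomials for which $\{e_1,\ldots,e_r\}$ is a basis of $F$. Define operators on $C_G^\bullet$ by
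\[\partial(u):=\sum_{e\in G}e^-\wedge u,\qquad d(u):=\sum_{e\in G}\iota_{e^+}(u),\qquad\eta(u):=\sum_{e\in G}e^-\wedge\iota_{e^+}(u)\,,\]
where $\iota_{e^+}$ is the contraction that removes $e^+$. The operator $\eta$ preserves each $C_F$ and commutes with $d$ and $\partial$.

Let $u\mapsto\tilde u$ be the algebra automorphism that exchanges each $e^+$ with $e^-$. Let $\langle u,u'\rangle$ be the scalar product of $u$ and $\tilde u'$, the monomials being orthonormal. This form is symmetric, is non-degenerate on each $C_F$, and pairs opposite weights. The operators $\partial$ and $d$ are adjoint, and $\eta$ is self-adjoint.

\begin{lemma}\label{L:C}
$C$ is a normalized tilting $L$-module.
\end{lemma}
\begin{proof}
Clearly $\partial^2=d^2=0$. For $u\in C_F$ with $F\leq G$ we have
\[d\partial u=-\sum_{e\in G\setminus F}e^-\wedge du\text{ \ and \ }\partial du=\sum_{e\in G}e^-\wedge du\,.\]
The sum is $N_Fu$, which proves~\eqref{E:module}. The monomials in which the elements with a minus sign form a fixed set $J$ span a summand of $(C_G^\bullet,d)$. This summand is the augmented chain complex of the independence complex of the matroid obtained by restricting to $G$ and contracting $J$. Independence complexes are shellable, so their reduced homology lies in top dimension~\cite{bj}. This gives exactness for $d$, and exactness for $\partial$ follows by adjunction.
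\end{proof}

\subsection{The Hodge--Riemann relations}

Let $U$ be a direct sum of spaces $C_F$ with $\rk F=r$. A self-adjoint operator $\ell$ \emph{polarizes} $U$ if it is Lefschetz and
\[(-1)^{(r-w)/2}\langle x,\ell^wx\rangle>0\]
for all $w\geq0$ and all non-zero $x\in U_w$ with $\ell^{w+1}x=0$. The next proof uses the method of induction and continuity of McMullen~\cite{mc} and of de Cataldo and Migliorini~\cite{dcm}.

\begin{prop}\label{P:HR}
The operator $\ell_s:=\eta+sN$ polarizes $C_G$ for all $s\geq0$.
\end{prop}
\begin{proof}
We use induction on $r=\rk G$. The space $C_G$ is an orthogonal sum, over the bases of $G$, of copies of the cohomology of $(\mathbb{CP}^1)^r$ with its Poincar\'e pairing. On each copy $\eta$ acts as the sum of the $r$ hyperplane classes. Hence $\ell_0$ polarizes $C_G$. The signs of the forms above are constant along a path of Lefschetz operators, so it suffices to show that every $\ell_s$ is Lefschetz.

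Suppose not, and let $t>0$ be least such that $\ell:=\ell_t$ is not Lefschetz. Let $w\geq1$ be greatest such that $\ell^wx=0$ for some $x\neq0$ of weight $w$. For $s$ near $t$, the map $\ell_s^{w+2}$ from weight $w+2$ to weight $-w-2$ is invertible. Set
\[x_s:=x-\ell_s(\ell_s^{w+2})^{-1}\ell_s^{w+1}x,\qquad\phi(s):=\epsilon\,\langle x_s,\ell_s^wx_s\rangle,\qquad\epsilon:=(-1)^{(r-w)/2}\,.\]
Then $\ell_s^{w+1}x_s=0$ and $x_t=x$. Thus $\phi(s)>0$ for $s$ slightly less than $t$, and $\phi(t)=0$. Using $\ell^wx=0$ and $N=\partial d$ on $C_G$, we obtain
\[0\geq\phi'(t)=\epsilon w\,\langle x,N\ell^{w-1}x\rangle=\epsilon w\,\langle dx,\ell^{w-1}dx\rangle\,.\]
The element $dx\in C_G^1$ has weight $w-1$ and is killed by $\ell^w$. By induction $\ell$ polarizes $C_G^1$, and the sign for rank $r-1$ and weight $w-1$ is again $\epsilon$. Hence $dx=0$. It follows that $Nx=0$ and $\eta^wx=\ell^wx=0$, a contradiction.
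\end{proof}

\subsection{The monodromy filtration}

The operator $N$ itself need not be Lefschetz on $C_G$, so we change the grading. The \emph{monodromy filtration} of a nilpotent operator $N$ is
\begin{equation}\label{E:W}
W_k:=\sum_{m,b\geq0,\ m-2b\leq k}N^b(\ker N^{m+1})\,.
\end{equation}
Write $\gr_k:=W_k/W_{k-1}$. We recall some standard facts. This is the unique finite increasing filtration such that $NW_k\subseteq W_{k-2}$ for all $k$ and $N^k:\gr_k\to\gr_{-k}$ is bijective for $k\geq0$. The number of Jordan blocks of $N$ of size $k+1$ is $\dim\gr_k-\dim\gr_{k+2}$. If $N$ is self-adjoint for a non-degenerate form, then $W_k^\perp=W_{-k-1}$.

Let $U=C_G^i$. By Proposition~\ref{P:HR}, $U$ is a Lefschetz module over $\R[\eta,N]$ in the sense of Amini, Huh, and Larson~\cite{ahl}, for the cone of positive combinations of $\eta$ and $N$. (Their degree is the number of minus signs.) For the subalgebra $\R[N]$, their relative hard Lefschetz theorem and relative Hodge--Riemann relations give the following. Their perverse filtration is $W$, reindexed in each weight.

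\begin{prop}[{\cite[Theorems 1.7 and 1.9]{ahl}}]\label{P:AHL}
If $\eta+sN$ polarizes $U$ for all $s>0$, then:
\begin{enumerate}
\item $\eta^c:(\gr_kU)_{k+c}\to(\gr_kU)_{k-c}$ is bijective for all $k\in\Z$ and $c\geq0$;
\item if $m,c\geq0$ and $x\in(\gr_mU)_{m+c}$ is non-zero, with $N^{m+1}x=0$ and $\eta^{c+1}x=0$ in $\gr U$, then $\langle x,\eta^cN^mx\rangle\neq0$.
\end{enumerate}
\end{prop}

More generally, consider a weighted space with a finite increasing filtration $W$ by graded subspaces and an operator $\eta$ of weight $-2$ that preserves $W$. We say that it is \emph{balanced} if it satisfies (1). Subspaces and quotients carry the induced filtrations. The next lemma is modeled on the strictness of morphisms of mixed Hodge structures~\cite{de}.

\begin{lemma}\label{L:strict}
Let $f:U\to U'$ be a map of weight $-a$ between balanced spaces, which commutes with $\eta$ and sends $W_k$ into $W_{k-a}$ for all $k$. Then $f(W_k)=\im f\cap W_{k-a}$, and the kernel, image, and cokernel of $f$ are balanced.
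\end{lemma}
\begin{proof}
Shifting the weights and the filtration of $U'$, we may assume $a=0$. Put
\[\tau(K):=\sum_{k,w}(w-k)\dim(\gr_kK)_w\,.\]
Let $K$ be a graded $\eta$-stable subspace of a balanced space $B$. The maps in (1) are injective for $K$, so $\tau(B/K)=-\tau(K)\geq0$. If equality holds, then $K$ and $B/K$ are balanced. The bijection $U/\ker f\to\im f$ sends each $W_k$ into $W_k$. Hence $\tau(U/\ker f)\leq\tau(\im f)$, with equality only if the two filtrations correspond. Thus
\[0\leq\tau(U/\ker f)\leq\tau(\im f)\leq0\,,\]
and all assertions follow.
\end{proof}

\begin{lemma}\label{L:isotropic}
Let $K\subseteq C_G^i$ be a balanced subspace and $m\geq0$. If $N^{m+1}K=0$ and $\langle K,N^mK\rangle=0$, then $K\subseteq W_{m-1}$.
\end{lemma}
\begin{proof}
We have $K\subseteq W_m$. If $\gr_mK\neq0$, take a non-zero element $x$ of it of greatest weight $m+c$. Since $K$ is balanced, $c\geq0$ and $\eta^{c+1}x=0$. This contradicts Proposition~\ref{P:AHL}(2).
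\end{proof}

\begin{prop}\label{P:lower}
The operators $d$ and $\partial$ of $C$ send $W_k$ into $W_{k-1}$.
\end{prop}
\begin{proof}
Fix $G$ and assume the result for the maps between $C_G^1$ and $C_G^2$. We prove it for the maps between $C_G$ and $C_G^1$. For $m\geq0$, let $K$ be the image under $d$ of the kernel of $N^{m+1}$ on $C_G$. On $C_G$ we have $N^{m+1}=\partial N^md$. The two exactness properties in Lemma~\ref{L:C} therefore give
\[K=\{y\in C_G^1\mid dy=0\text{ and }N^my\in\partial C_G^2\}\,.\]
By Lemma~\ref{L:strict}, the spaces $Z:=\ker(d:C_G^1\to C_G^2)$ and $C_G^1/\partial C_G^2$ are balanced. So is $K$, being the kernel of $N^m:Z\to C_G^1/\partial C_G^2$. Moreover $N^{m+1}K=0$, and
\[\langle dx,N^mdx'\rangle=\langle x,N^{m+1}x'\rangle=0\]
for $x,x'\in C_G$ killed by $N^{m+1}$. By Lemma~\ref{L:isotropic}, $K\subseteq W_{m-1}$. Since $d$ commutes with $N$, the assertion for $d$ follows from~\eqref{E:W}. The assertion for $\partial$ follows by adjunction, since $W_k^\perp=W_{-k-1}$.
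\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lefschetz}]
Let $M_F:=\bigoplus_k\gr_kC_F$, where we now give weight $k$ to $\gr_k$. By Proposition~\ref{P:lower}, $d$ and $\partial$ induce maps of weight $-1$, which make $M$ a normalized $L$-module. By Lemma~\ref{L:strict}, passing to $\gr$ preserves their kernels and images, so $M$ is tilting. The operator $N$ is Lefschetz on each $M_F$ by the definition of $W$.

Let $R$ be the kernel of $d:\partial C_G^1\to C_G^1$. Applying Lemma~\ref{L:strict} to $\partial$ and then to this map, we see that $R$ is balanced and that
\[\gr R=P_G(M)\cap\partial M_G^1\,.\]
We have $NR=\partial dR=0$, and $\langle R,R\rangle=0$ because $\im\partial$ is orthogonal to $\ker d$. By Lemma~\ref{L:isotropic}, $R\subseteq W_{-1}$. Thus $P_G(M)\cap\partial M_G^1$ lies in negative weights. This property and the Lefschetz property pass to direct summands, so Lemma~\ref{L:summand} completes the proof.
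\end{proof}

\subsection{Inverse Kazhdan--Lusztig polynomials}\label{S:KL}

Let $Q_G(t)$ and $Y_G(t)$ be the inverse Kazhdan--Lusztig polynomial~\cite{gx} and the inverse $Z$-polynomial~\cite{grx} of the restriction of the matroid to $G$. They satisfy $Q_{\hat0}=1$, $\deg Q_G<\frac12\rk G$ for $G\neq\hat0$, and
\[Y_G(t)=\sum_{F\leq G}|\mu(F,G)|\,t^{\rk G-\rk F}Q_F(t)=t^{\rk G}\,Y_G(t^{-1})\,.\]
These conditions determine them recursively, even among Laurent polynomials. Braden, Huh, Matherne, Proudfoot, and Wang~\cite{bhmpw} proved that $Q_G$ has non-negative coefficients. Gao, Ruan, and Xie conjectured that $Y_G$ is unimodal and proved this for sparse paving matroids~\cite[Conjecture 1.4 and Theorem 1.6]{grx}.

\begin{cor}\label{C:KL}
Let $T$ be as in Theorem~\ref{T:lefschetz}. The weight generating functions of $P_G(T)$ and $T_G$ are $z^{-\rk G}Q_G(z^2)$ and $z^{-\rk G}Y_G(z^2)$. In particular, the inverse $Z$-polynomial of every matroid is unimodal.
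\end{cor}
\begin{proof}
Denote the generating functions by $\pi_G$ and $\theta_G$. The Euler characteristic of $(T_G^\bullet,d)$ gives $\pi_G=\sum_{F\leq G}(-z)^{\rk G-\rk F}\theta_F$. By M\"obius inversion,
\[\theta_G=\sum_{F\leq G}|\mu(F,G)|\,z^{\rk G-\rk F}\pi_F\,.\]
By Theorem~\ref{T:lefschetz}, $\theta_G$ is symmetric, and $\pi_G$ has only negative exponents for $G\neq\hat0$. This is the recursion above. Unimodality follows because $N$ is Lefschetz.
\end{proof}

\section{The Hopf algebra of a graded vector space}\label{S:hopf}

Let $V=\bigoplus_{n\geq1}V_n$ be a graded space over $\field$ with finite-dimensional components. In this section we construct a free and cofree Hopf algebra $H_V$ with $V(H_V)\cong V$ and deduce Theorem~\ref{T:main}.

\subsection{A free and cofree Lie bialgebra}

Let $\g$ be a Lie bialgebra with cobracket $\delta:\g\to\Lambda^2\g$. We identify $x\wedge y$ with $x\otimes y-y\otimes x$. On $\Lambda\g$, let $\partial$ be the Chevalley--Eilenberg boundary, with $\partial(x\wedge y)=[x,y]$, and let $d$ be the odd derivation that extends $\delta$. Put $D:=\partial\delta:\g\to\g$. Then
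\begin{equation}\label{E:laplace}
\partial d+d\partial\text{ is the derivation of $\Lambda\g$ that extends $D$.}
\end{equation}
Indeed, both operators have order at most $2$. They agree on $\Lambda^0\g$ and $\Lambda^1\g$, and their agreement on $\Lambda^2\g$ is the cocycle condition $\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x)$.

We first work with species over $\Q$, that is, with sequences $\mathbf a[r]$ of finite-dimensional representations of the groups $S_r$, under the Cauchy product. The usual facts about graded Lie algebras apply to them through the functors $\mathbf a\mapsto\bigoplus_r\mathbf a[r]\otimes_{S_r}U^{\otimes r}$. Our species are weighted, and both bracket and cobracket have weight $-1$.

Let $\bg^{(1)}$ be the free Lie algebra on one generator of arity $1$ and weight $0$, with $\delta=0$. Given $\bg^{(r-1)}$, choose a weighted $S_r$-stable complement of the coboundaries in the space of $d$-cocycles of $(\Lambda^2\bg^{(r-1)})[r]$. Freely adjoin a copy of this complement, with weights raised by $1$, to obtain a free Lie algebra $\bg^{(r)}$. Let $\delta$ send each new generator to the corresponding cocycle, and extend $\delta$ by the cocycle condition. The map $d^2:\bg^{(r)}\to\Lambda^3\bg^{(r)}$ is then a Lie algebra $1$-cocycle that vanishes on the generators, so it is zero. Thus $\bg^{(r)}$ is a Lie bialgebra. Let $\bg$ be the union of the $\bg^{(r)}$.

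By construction, $\bg$ is a free Lie algebra, $d$ is exact at $\Lambda^2\bg$, and
\begin{equation}\label{E:minimal}
(\ker\delta)[r]\subseteq[\bg,\bg][r]\quad\text{for $r\geq2$.}
\end{equation}
A positively graded Lie algebra with vanishing second homology is free, and a free Lie algebra has no homology above degree $1$. Applying this to $\bg$ and its dual, we see that $\partial$ and $d$ are both exact at $\Lambda^i\bg$ for all $i\geq2$.

Now set
\[\g:=\bigoplus_{r\geq1}\bg[r]\otimes_{\Q S_r}V^{\otimes r}\,.\]
This Lie bialgebra has a degree, which comes from $V$, and a weight, which comes from $\bg$. Let $P:=\ker\delta\subseteq\g$, and let $p(x,z)$ be the generating function of $P$ by degree and weight.

\begin{prop}\label{P:lie}
The operator $D$ is Lefschetz on each $\g_n$. We have $P=V\oplus(P\cap[\g,\g])$, and the second summand lies in negative weights. The series $p$ is admissible, and $g_{n,w}$ in~\eqref{E:product} is the dimension of the part of $\g$ of degree $n$ and weight $w$. Finally, $\dim P_n=\dim(\g/[\g,\g])_n$.
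\end{prop}
\begin{proof}
Let $L$ be the lattice of set partitions of $[r]$, with the finest partition as $\hat0$. This is the lattice of flats of the complete graph $K_r$. We have
\[(\Lambda\bg)[r]=\bigoplus_{F\in L}T_F,\qquad T_F\cong\bigotimes_{B\in F}\bg[B]\,.\]
The operator $\partial$ merges two blocks and $d$ splits one. For both operators, $T_G^\bullet$ is the tensor product of the complexes $(\Lambda\bg)[B]$, $B\in G$. Hence $T\otimes\R$ is a normalized $L$-module by~\eqref{E:laplace}. By the K\"unneth formula it is tilting and $P_G(T)=\bigotimes_{B\in G}(\ker\delta)[B]$. If $G\neq\hat0$, some block has at least two elements, so the module is minimal by~\eqref{E:minimal}.

Theorem~\ref{T:lefschetz}, applied to the partition with one block, shows that $D$ is Lefschetz on $\bg[r]$ and that $(\ker\delta)[r]$ has negative weights for $r\geq2$. These properties hold over $\Q$ and pass to $\g$ by exactness. This proves the first two assertions.

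The operator $d$ preserves the sum of the weight and the exterior degree, so the Euler characteristic of $(\Lambda\g,d)$ gives~\eqref{E:product} with the stated $g_{n,w}$. These are symmetric in $w$ because $D$ is Lefschetz. Thus $p$ is admissible. The last assertion follows by comparing the Euler characteristics of $d$ and $\partial$ in each degree.
\end{proof}

By Corollary~\ref{C:KL}, the dimension of $(\ker\delta)[r]$ is the value at $1$ of the inverse Kazhdan--Lusztig polynomial of $K_r$. The first polynomials are $1$, $1$, $2$, $6+t$, $24+10t$. Formula~\eqref{E:foissy} accounts only for their constant terms, and the element $\omega$ of Section~\ref{S:counter} corresponds to the term $t$ in $6+t$.

\subsection{Quantization}

We use the universal quantization theorem of Etingof and Kazhdan~\cite[Theorem 1.2(i) and Section 1.4]{ek}. It provides a product $\sum_{j\geq0}m^{(j)}$ and a coproduct $\sum_{j\geq0}\Delta^{(j)}$ on the symmetric algebra $\Sym(\g)$ of any Lie bialgebra, with the following properties.
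\begin{itemize}
\item The Hopf algebra axioms hold order by order in $j$.
\item Each component of $m^{(j)}$ or $\Delta^{(j)}$ between symmetric powers is a finite linear combination of acyclic composites of permutations, brackets, and exactly $j$ cobrackets.
\item The terms $m^{(0)}$ and $\Delta^{(0)}$ are the operations of the enveloping algebra $U(\g)$, transported by symmetrization, and $\Delta^{(1)}-\Delta^{(1),\mathrm{op}}$ restricts to $\delta$ on $\g$.
\end{itemize}
In our case every bracket and cobracket preserves the degree and lowers the total weight by $1$. Each degree contains finitely many weights, so the sums are finite in each degree. They define a graded connected Hopf algebra $H_V$ on the space $\Sym(\g)$.

\begin{prop}\label{P:quantum}
The Hopf algebra $H_V$ is free and cofree, $\Prim(H_V)=P$, and $V(H_V)\cong V$.
\end{prop}
\begin{proof}
Write $H=H_V$. Grade $\Sym(\g)$ by $\rho$, the total weight minus the number of factors. Brackets preserve $\rho$ and cobrackets lower it by $2$. Thus $m^{(j)}$ and $\Delta^{(j)}$ lower $\rho$ by $2j$. The words in a set of homogeneous free generators of $\g$ form a basis of $U(\g)$. By triangularity, they also form a basis when evaluated in $H$. Hence $H$ is free on a copy of $\g/[\g,\g]$.

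A non-trivial acyclic composite with one input begins with a cobracket, so $P\subseteq\Prim(H)$. Conversely, let $x\in H_n$ be primitive, and let $x_0$ be its component of greatest $\rho$. Then $x_0$ is primitive in $U(\g)$, so $x_0\in\g$. Since $\Delta^{(0)}$ is cocommutative, the component of $(\Delta-\Delta^{\mathrm{op}})(x)$ in $\rho$-degree $\rho(x_0)-2$ is $\delta(x_0)$. Hence $x_0\in P$. Subtracting $x_0$ and repeating, we get $x\in P$.

A graded projection $H\to P$ induces a coalgebra map from $H$ to the tensor coalgebra on $P$. It is injective because it is injective on primitive elements. It is bijective because $H$ is free and $\dim P_n=\dim(\g/[\g,\g])_n$. Thus $H$ is cofree.

An acyclic composite with several inputs and one output ends with a bracket. Hence the projection $H_+\to\g\to\g/[\g,\g]$ kills $H_+^2$, and by dimensions its kernel is $H_+^2$. Therefore $P\cap H_+^2=P\cap[\g,\g]$, and $V(H)\cong V$ by Proposition~\ref{P:lie}.
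\end{proof}

\subsection{The antipode}

Let $\Sym^+(\g)$ and $\Sym^-(\g)$ be the sums of the even and of the odd symmetric powers. By Proposition~\ref{P:lie}, the numbers $a^\pm_{n,w}$ attached to $p$ are their dimensions in degree $n$ and weight $w$.

\begin{prop}\label{P:antipode}
The antipode $S$ of $H_V$ has the Jordan form described in Theorem~\ref{T:main}(2).
\end{prop}
\begin{proof}
The operations of $H=H_V$ do not raise the total weight, and their weight-preserving parts are those of the ordinary symmetric algebra. So the weight-preserving part of $S$ is $\pm\id$ on $\Sym^\pm(\g)$, and $S^2=\id+A_1+A_2+\cdots$, where $A_i$ has weight $-i$.

Let $x\in\g$. A composite with one input, one cobracket, and at least two outputs contains no bracket. Thus, modulo terms with at least two cobrackets,
\[\Db(x)\equiv\tfrac12\delta(x),\qquad S(x)\equiv-x+\tfrac12Dx,\qquad S^2(x)\equiv x-Dx\,.\]
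The terms omitted from $S^2(x)$ lower the weight by at least $2$, and those that lower it by exactly $2$ lie in $\Sym^3(\g)$.

Since $S^2$ is a Hopf algebra automorphism, $A_1$ is a derivation of $\Sym(\g)$. It vanishes on $\g$, so $A_1=0$. Then $A_2$ is both a derivation and a coderivation of $\Sym(\g)$. In particular it preserves $\g$, so it is the derivation that extends $-D$. Since $D$ is Lefschetz on $\g$, the operator $-D$ and the weight grading belong to an action of $\mathfrak{sl}_2$ on $\g$. It follows that $A_2$ is Lefschetz on $\Sym^\pm(\g)_n$.

The space $H_n$ is the sum of the generalized eigenspaces $H_n^\pm$ of $S$ for the eigenvalues $\pm1$. Filter them by their intersections with the subspaces of weight at most $w$. The associated graded spaces are $\Sym^\pm(\g)_n$. The operator $S^2-\id$ lowers this filtration by $2$ and induces $A_2$. Hence this is its monodromy filtration, and $S^2-\id$ has $a^\pm_{n,w}-a^\pm_{n,w+2}$ Jordan blocks of size $w+1$ on $H_n^\pm$. The same holds for $S\mp\id$, because $S\pm\id$ is invertible on $H_n^\pm$.
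\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:lie} and~\ref{P:quantum}, the Hilbert series of $H_V$ is $1/(1-p(x,1))$, where $p$ is the admissible series with constant terms $\dim V_n$. If all $v_n\geq0$, we realize $h$ by taking $\dim V_n=v_n$. Conversely, let $H$ be free and cofree with Hilbert series $h$, and put $V:=V(H)$. By Proposition~\ref{P:unique}, $H\cong H_V$. The uniqueness of the admissible series attached to $h$ gives $v_n=\dim V_n\geq0$, and Proposition~\ref{P:antipode} gives (2).
\end{proof}

\begin{cor}
Two free and cofree Hopf algebras $H$ and $H'$ are isomorphic as ungraded Hopf algebras if and only if $V(H)$ and $V(H')$ have the same total dimension.
\end{cor}
\begin{proof}
Neither the definition of $V(H)$ nor the operations of $H_V$ involve the degree.
\end{proof}

\section{The case of uniform block permutations}

The Hopf algebra $\calP$ is free and cofree~\cite{ao}, so Theorem~\ref{T:main} applies to it. Its dimensions $u_n$ satisfy $u_0=1$ and $u_{n+1}=\sum_k\binom nk\binom{n+1}ku_k$ (see~\cite{ao}). Its self-duality pairs each uniform block permutation with the inverse bijection.

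\begin{cor}
Let $v_n$ be obtained from $h(x)=\sum_nu_nx^n$ as in Section~\ref{S:main}, and let $\dim V_n=v_n$. Then $\calP\cong H_V$. The pairing of $\calP$ has rank $v_n$ on $\Prim(\calP)_n$, and $v_n$ is the largest number of primitive elements of degree $n$ in a set of homogeneous free generators of $\calP$.
\end{cor}

The recursion gives the following values.
\[\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\\hline
u_n&1&3&16&131&1496&22482&426833&9934563\\
\dim\Prim(\calP)_n&1&2&11&98&1202&19052&375692&8981392\\
v_n&1&2&9&86&1083&17621&353420&8553289
\end{array}\]
Formula~\eqref{E:foissy} agrees with the last row for $n\leq7$ and gives $8553300$ for $n=8$. Thus in degree $8$ the commutators of primitive elements span a subspace of codimension $11$ in the space of decomposable primitive elements.

The Jordan types of the antipode of $\calP$ in the first degrees are as follows, where $k^m$ stands for $m$ blocks of size $k$.
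\[\begin{array}{c|cccc}
n&2&3&4&5\\\hline
\text{eigenvalue }1&1^1&1^2&1^{13}\,2^2&1^{106}\,2^{14}\,3^2\\
\text{eigenvalue }-1&1^2&1^{10}\,2^2&1^{88}\,2^{10}\,3^2&1^{1097}\,2^{106}\,3^{13}\,4^2
\end{array}\]

\end{document}
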